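\documentclass[a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{thm}{\sc theorem}[section]
\newtheorem{lemma}[thm]{\sc lemma}
\newtheorem{prop}[thm]{\sc proposition}
\newenvironment{pf}{\noindent\emph{Proof.}}{\hfill$\Box$\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathrm{res}}

\begin{document}

\title{Twisted Hochschild homology of quantum $SL(2)$\\ by localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{MSC (2020): 16E40, 16T20, 58B34}

\begin{abstract}
We give a short proof of the theorem of Hadfield and Kr\"ahmer on the
twisted Hochschild homology of the coordinate algebra $\A$ of quantum
$SL(2)$, in all degrees and for all automorphisms that rescale the
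generators. Inverting the generator $a$ turns $\A$ into a skew Laurent
polynomial ring, whose homology can be read off monomial by monomial.
The quotient $\A[a^{-1}]/\A$ is described by the Chinese remainder
theorem, and its homology is the kernel and cokernel of multiplication
by one scalar. A long exact sequence then gives the result.
\end{abstract}

\section{Introduction}

Hochschild homology is the noncommutative substitute for differential
forms, but quantisation tends to destroy most of it. Masuda, Nakagami
and Watanabe \cite{mnw} found that for the coordinate algebra
$\A=\A(SL_q(2))$ it vanishes above degree one, and Feng and Tsygan
\cite{FT} established a similar ``dimension drop'' for all standard
quantum groups. Kustermans, Murphy and Tuset \cite{kmt} later introduced
a variant $HH_\ast^\s(\A)$ which depends on an automorphism $\s$.
Hadfield and Kr\"ahmer \cite{hk1,hk2} computed it for quantum $SL(2)$ and
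discovered that suitable twists restore the classical dimension three.
This was subsequently explained by Poincar\'e duality \cite{hk3,bz}.

The purpose of this paper is to give a simpler proof of their main
theorem. Let $k$ be any field, let $q\in k^\times$ not be a root of
unity, and for $\lambda,\mu\in k^\times$ let $\s$ be the automorphism
$$
 \s(a)=\lambda a,\quad \s(b)=\mu b,\quad
 \s(c)=\mu^{-1}c,\quad \s(d)=\lambda^{-1}d
$$
of $\A$. We write $\bN=\{0,1,2,\ldots\}$.

\begin{thm}\label{main}
$HH_n^\s(\A)=0$ for $n>3$. In the remaining degrees the dimensions over
$k$ are as follows, where $M,N\in\bN$:
$$
\begin{array}{l|cccc}
 & HH_0^\s & HH_1^\s & HH_2^\s & HH_3^\s\\ \hline
 \lambda=q^{-(N+2)},\ \mu=1 & \infty & \infty & 2(N+1) & N+1\\
 \text{all other cases with $\lambda=1$ or $\mu=1$}
   & \infty & \infty & 0 & 0\\
 \lambda=q^{-(N+1)},\ \mu=q^{\pm(M+1)} & 2 & 4 & 2 & 0\\
 \text{otherwise} & 0 & 0 & 0 & 0
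\end{array}
$$
\end{thm}

This is Theorem~1.1 of \cite{hk1}, except in two entries where that
statement is false as printed. It gives $N+1$ for $\dim HH_2^\s(\A)$ in
the first row, and $0$ for $\dim HH_0^\s(\A)$ when $\lambda=1$,
$\mu\neq1$. Hadfield and Kr\"ahmer corrected both entries in
\cite[Section~2.2]{hk2}, the first after a remark of Launois (see
\cite{LL}), and our table agrees with their corrections. The assumption
of characteristic zero made in \cite{hk1} is not needed.

The only complete calculation known to us is that of \cite{hk1,hk2}. In
degrees $0$ and $1$ it works directly in the Hochschild complex, and
separates classes by means of explicit cocycles. In degrees $2$ and $3$
it uses the Hopf algebra structure and a theorem from \cite{FT} to pass
to a complex $\A\to\A^3\to\A^3\to\A$ coming from a resolution of the
counit. The kernels and images in this complex are then determined on a
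monomial basis, with many case distinctions.

We treat all degrees at once, using the exact sequence of bimodules
\begin{equation}\label{ses}
 0\to\A\to\Q\to\T\to0,\qquad \Q=\A[a^{-1}],\quad \T=\Q/\A .
\end{equation}
In $\Q$ the generator $d$ can be eliminated, and the other three commute
up to powers of $q$. The homology with coefficients in $\Q$ is therefore
immediate. The main observation is that $\T$ has a two-term resolution
by copies of $\A/\A a\otimes\A/a\A$. It follows that the homology with
coefficients in $\T$ vanishes unless $\mu=1$, when it is a copy of
$k[b^{\pm1}]$ in each of the degrees $1$ and $2$. What remains is the
rank of one map, which we find by testing it on a cycle with two terms.
The proof uses only the defining relations of $\A$ and textbook
homological algebra \cite{weibel}.

Several ingredients have precedents. Proposition~\ref{HQ} is the
calculation of Wambst \cite{wambst} and Sitarz \cite{si} for quantum
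affine spaces, with one variable inverted. Launois and Lenagan \cite{LL}
found the derivations of quantum $SL(n)$ by localising quantum matrices
to a quantum torus and descending again. Kaygun \cite{kaygun} uses the
embedding of a generalised Weyl algebra, such as $\A$, in a skew Laurent
ring to study the Hochschild homology of its localisations. Quotients
like $\T$ are familiar from the theory of twisting functors \cite{as},
and (\ref{ses}) imitates the residue sequence of a divisor (see
\cite{bw} for the Hochschild homology of schemes). We have not found in
the literature the calculation of the homology of $\T$, or its use to
recover that of $\A$.

The paper is arranged as follows. Section~\ref{sec:hh} contains the
definitions and two standard lemmas. In section~\ref{sec:sl2} we describe
$\Q$ and $\T$. In section~\ref{sec:calc} we compute their homology and
deduce Theorem~\ref{main}.

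\section{Twisted Hochschild homology}\label{sec:hh}

\subsection{\sc definitions}

In this section $\A$ is any unital $k$-algebra and $\s$ any automorphism.
For an $\A$-bimodule $\M$, let ${}_\s\M$ be $\M$ with the left action
precomposed with $\s$. We abbreviate the Hochschild homology
$H_n(\A,{}_\s\M)$ to $H_n^\s(\M)$. It is the homology of the complex
$\M\otimes\A^{\otimes n}$ with boundary
\begin{align*}
 \partial(m,x_1,\ldots,x_n)={}&(mx_1,x_2,\ldots,x_n)
 +\sum_{i=1}^{n-1}(-1)^i(m,x_1,\ldots,x_ix_{i+1},\ldots,x_n)\\
 &+(-1)^n(\s(x_n)m,x_1,\ldots,x_{n-1}).
\end{align*}
Juxtaposition always denotes the untwisted action. A short exact sequence
of bimodules gives a long exact sequence for $H_\ast^\s$.

The twisted Hochschild homology $HH_\ast^\s(\A)$ of \cite{kmt,hk1} is the
homology of the quotient of this complex, for $\M=\A$, by the image of
$\id-\s^{\otimes(n+1)}$. We will compute $H_\ast^\s(\A)$, and see in
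section~\ref{sec:end} that passing to the quotient changes nothing.

\subsection{\sc two standard lemmas}

\begin{lemma}\label{induced}
Let $V$ be a right $\A$-module. Then $H_n^\s(\A\otimes V)=0$ for $n>0$,
and $u\otimes v\mapsto v\,\s^{-1}(u)$ identifies $H_0^\s(\A\otimes V)$
with $V$.
\end{lemma}
\begin{pf}
The map $(u\otimes v,x_1,\ldots,x_n)\mapsto(v,x_1,\ldots,x_n,\s^{-1}(u))$
is an isomorphism from the Hochschild complex to the bar resolution of
$V$.
\end{pf}

\begin{lemma}\label{local}
Let $\Q\supset\A$ be an algebra which is flat as a left and as a right
$\A$-module, and for which multiplication $\Q\otimes_\A\Q\to\Q$ is
bijective. Then the natural map $H_\ast(\A,\M)\to H_\ast(\Q,\M)$ is an
isomorphism for every $\Q$-bimodule $\M$.
\end{lemma}
\begin{pf}
Applying $\Q\otimes_\A-\otimes_\A\Q$ to the bar resolution of $\A$ gives
a resolution $\Q\otimes\A^{\otimes\ast}\otimes\Q$ of $\Q$ by free
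$\Q$-bimodules. Its inclusion in the bar resolution of $\Q$ is therefore
a homotopy equivalence. Now tensor with $\M$ over
$\Q\otimes\Q^{\mathrm{op}}$.
\end{pf}

\section{Quantum $SL(2)$}\label{sec:sl2}

\subsection{\sc the algebra and its localisation}

From now on $\A$ is the algebra with generators $a,b,c,d$ and relations
\begin{gather*}
 ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
 ad=1+qbc,\quad da=1+q^{-1}bc.
\end{gather*}
Let $R=k[b,c]$, and let $\theta$ be its automorphism $b\mapsto qb$,
$c\mapsto qc$. Define $\Q=\bigoplus_{i\in\bZ}Ra^i$ to be the skew Laurent
polynomial ring in which $af=\theta(f)a$ for $f\in R$. For $r\in\bZ$ put
$$
 p_r=1+q^{1-2r}bc,\qquad L_r=R/(p_r)\cong k[b^{\pm1}].
$$
Then $\theta^{-1}(p_r)=p_{r+1}$. The $p_r$ are pairwise comaximal,
because $q$ is not a root of unity.

The element $d=p_1a^{-1}$ of $\Q$ satisfies $da=p_1$, $ad=p_0$ and
$df=\theta^{-1}(f)d$. Hence there is a homomorphism $\A\to\Q$, and in
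$\Q$ we have
\begin{equation}\label{powers}
 d^n=p_1\cdots p_n\,a^{-n}.
\end{equation}
By its relations, $\A$ is spanned by the $Ra^i$ and the $Rd^n$, and by
(\ref{powers}) these map injectively to distinct summands of $\Q$. So we
may regard $\A$ as a subalgebra of $\Q$, with
\begin{equation}\label{pbw}
 \A=\bigoplus_{i\geq0}Ra^i\oplus\bigoplus_{n\geq1}Rd^n,\qquad
 \T:=\Q/\A=\bigoplus_{n\geq1}R/(p_1\cdots p_n)\;a^{-n}.
\end{equation}

Lemma~\ref{local} applies to $\A\subset\Q$. Indeed, $\Q$ is the
increasing union of the free right modules $a^{-n}\A$, and also of the
free left modules $\A a^{-n}$, and each multiplication map
$a^{-n}\A\otimes_\A\Q\to\Q$ is bijective.

The automorphism $\s$ extends to $\Q$. We give $\Q$, $\A$, $\T$ and their
Hochschild complexes the $\bZ^2$-grading determined by
$$
 \deg a=(1,0)=-\deg d,\qquad \deg b=(0,1)=-\deg c,
$$
and call it the \emph{weight}. In weight $(i,w)$ the automorphism $\s$
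acts as $\lambda^i\mu^w$.

\subsection{\sc the bimodule $\T$}

Put $U=\A/\A a$ and $V=\A/a\A$. From (\ref{pbw}) and the relations
$da=p_1$, $ad=p_0$ we get
$$
 U=\bigoplus_{i\geq0}d^iL_1,\qquad V=\bigoplus_{j\geq0}L_0d^j .
$$
Since $Ra=aR$, the left $\A$-module $U$ is also a right $R$-module, and
the right $\A$-module $V$ is also a left $R$-module.

\begin{lemma}\label{Va}
Right multiplication by $a$ on $V$ is surjective, with kernel $L_0$.
\end{lemma}
\begin{pf}
It kills $L_0$, as $Ra=aR$. For $j\geq1$ we have $d^ja=p_jd^{j-1}$, and
$p_j$ is the nonzero scalar $1-q^{-2j}$ in $L_0$. So $L_0d^j$ is mapped
bijectively onto $L_0d^{j-1}$.
\end{pf}

\begin{prop}\label{resT}
There is an exact sequence of $\A$-bimodules
\begin{equation}\label{sesT}
 0\to U\otimes V\xrightarrow{\ \varphi\ }U\otimes V
 \xrightarrow{\ \pi\ }\T\to0,
\end{equation}
where $\varphi(u\otimes v)=ub\otimes v-q\,u\otimes bv$ and
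$\pi(u\otimes v)=ua^{-1}v+\A$.
\end{prop}
\begin{pf}
The map $\pi$ is well defined, since $ua^{-1}v\in\A$ if $u\in\A a$ or
$v\in a\A$. We have $\pi\varphi=0$ because $ba^{-1}=qa^{-1}b$. Each
summand $d^iL_1\otimes L_0d^j$ of $U\otimes V$ is a copy of
$k[x^{\pm1},y^{\pm1}]$, on which $\varphi$ is multiplication by $x-qy$.
So $\varphi$ is injective, and $\bigoplus_{i,j}d^i\otimes L_0d^j$ is a
complement to its image.

It remains to see that $\pi$ maps this complement bijectively onto $\T$.
For $f\in R$ and $i+j+1=n$, formula (\ref{powers}) gives
$$
 d^ia^{-1}fd^j=\theta^{-(i+1)}(f)\;
 p_1\cdots\widehat{p_{i+1}}\cdots p_n\;a^{-n},
$$
where the hat marks an omitted factor. Now $\theta^{-(i+1)}$ maps $L_0$
isomorphically onto $L_{i+1}$, and by the Chinese remainder theorem
$$
 \bigoplus_{r=1}^nL_r\to R/(p_1\cdots p_n),\qquad
 (f_r)\mapsto\sum_{r=1}^n f_r\;p_1\cdots\widehat{p_r}\cdots p_n
$$
is bijective. The claim follows from (\ref{pbw}).
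\end{pf}

\section{Twisted Hochschild homology of $\A(SL_q(2))$}\label{sec:calc}

\subsection{\sc coefficients in $\Q$}

Let $\Gamma$ be the set of triples $(i,j,l)\in\bZ\times\bN\times\bN$ such
that
\begin{equation}\label{Gamma}
 \lambda=q^{-(j+l)},\qquad \mu=q^{i}\ \text{ if }j>0,\qquad
 \mu=q^{-i}\ \text{ if }l>0.
\end{equation}

\begin{prop}\label{HQ}
$H_\ast^\s(\Q)$ is a direct sum indexed by $\Gamma$. The summand for
$(i,j,l)$ has weight $(i,j-l)$. Its Poincar\'e polynomial is $1+t$,
$(1+t)^2$ or $(1+t)^3$, according as none, one or both of $j,l$ are
positive.
\end{prop}
\begin{pf}
By Lemma~\ref{local} we may use any free resolution of the $\Q$-bimodule
$\Q$. Let $\Lambda$ be the exterior algebra on symbols $e_b,e_c$ with the
weights of $b,c$. Let $K=\Q\otimes\Q\otimes\Lambda$ be the Koszul complex
with
$$
 x\otimes y\otimes e_b\mapsto xb\otimes y-x\otimes by,\qquad
 x\otimes y\otimes e_c\mapsto xc\otimes y-x\otimes cy.
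$$
It is induced from the usual bimodule resolution of the polynomial ring
$R$. As $\Q$ is free over $R$ on both sides, $K$ resolves
$\Q\otimes_R\Q$. The relations $ab=qba$, $ac=qca$ show that
$$
 \alpha(x\otimes y\otimes\omega)=q^{-n}\,xa\otimes a^{-1}y\otimes\omega,
 \qquad\omega\in\Lambda^n,
$$
is a chain map. On $\Q\otimes_R\Q=\bigoplus_{i\in\bZ}a^i\otimes a^{-i}\Q$
it induces the shift $i\mapsto i+1$. Thus $\id-\alpha$ is injective
there, and multiplication identifies its cokernel with $\Q$. The mapping
cone of $\id-\alpha$ on $K$ is therefore a weight-graded free resolution
of $\Q$.

Tensoring with ${}_\s\Q$, we find that $H_\ast^\s(\Q)$ is the homology of
the cone of $\id-\alpha$ on the Koszul complex $\Q\otimes\Lambda$, where
now
\begin{gather*}
 m\otimes e_b\mapsto mb-\mu\,bm,\qquad
 m\otimes e_c\mapsto mc-\mu^{-1}cm,\\
 \alpha(m\otimes\omega)=q^{-n}\lambda^{-1}a^{-1}ma\otimes\omega,
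 \qquad\omega\in\Lambda^n.
\end{gather*}
These maps preserve the multidegree $(i,j,l)$ in $a,b,c$, if we count
$e_b$ as a $b$ and $e_c$ as a $c$. The part of multidegree $(i,j,l)$ is a
tensor product of complexes $k\to k$, given by the scalars
$$
 1-\lambda^{-1}q^{-(j+l)},\qquad 1-\mu q^{-i},\qquad 1-\mu^{-1}q^{-i},
$$
the second being present only if $j>0$ and the third only if $l>0$. It is
acyclic unless all the scalars present vanish. This is condition
(\ref{Gamma}), and then the differential is zero.
\end{pf}

\subsection{\sc coefficients in $\T$}

\begin{prop}\label{HT}
If $\mu\neq1$, then $H_\ast^\s(\T)=0$. If $\mu=1$, then $H_n^\s(\T)=0$
for $n\neq1,2$, and each of $H_1^\s(\T)$, $H_2^\s(\T)$ has a basis with
exactly one element in each weight $(0,w)$, $w\in\bZ$.
\end{prop}
\begin{pf}
We start with $U\otimes V$. Since $a$ is invertible in $\Q$, we have an
exact sequence of bimodules
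$$
 0\to\A\otimes V\xrightarrow{\ \rho\ }\A\otimes V\to U\otimes V\to0,
 \qquad\rho(u\otimes v)=ua\otimes v.
$$
By Lemma~\ref{induced}, the only homology of $\A\otimes V$ is $V$, in
degree $0$, and $\rho$ induces on it the map $v\mapsto\lambda^{-1}va$. So
by Lemma~\ref{Va}, $H_n^\s(U\otimes V)=0$ for $n\neq1$, and the
connecting map identifies $H_1^\s(U\otimes V)$ with $L_0$.

For $f\in R$ and $g\in L_0$, in the complex of $\A\otimes V$ we have
$$
 \partial(f\otimes g,a)=f\otimes ga-\lambda\,af\otimes g
 =-\lambda\,\rho(\theta(f)\otimes g).
$$
Hence $(f\otimes g,a)$ is a cycle with coefficients in $U\otimes V$, and
the connecting map sends its class to $-\lambda\,g\,\s^{-1}(\theta(f))$.
Taking $f=1$ shows that
$$
 z:L_0\to H_1^\s(U\otimes V),\qquad z(g)=[(1\otimes g,a)]
$$
is an isomorphism. Taking $f=b$ gives
$[(b\otimes g,a)]=q\mu^{-1}z(bg)$, and so
$$
 \varphi_\ast z(g)=q(\mu^{-1}-1)\,z(bg).
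$$
As $b$ is invertible in $L_0$, the map $\varphi_\ast$ is bijective for
$\mu\neq1$, and it is zero for $\mu=1$. The long exact sequence of
(\ref{sesT}) now gives the vanishing statements, and for $\mu=1$ it gives
isomorphisms
\begin{equation}\label{delta}
 H_2^\s(\T)\xrightarrow{\ \delta\ }H_1^\s(U\otimes V)
 \xrightarrow{\ \pi_\ast\ }H_1^\s(\T),
\end{equation}
where $\delta$ is the connecting map. Finally, grade $U\otimes V$ so that
$\pi$ preserves weights. Then the basis element $z(b^w)$ has weight
$(0,w)$, while $\varphi$ raises weights by $(0,1)$ and $\delta$ lowers
them by $(0,1)$.
\end{pf}

\subsection{\sc the residue map}

Let $\res:H_2^\s(\Q)\to H_2^\s(\T)$ be the map induced by $\Q\to\T$.

\begin{prop}\label{rank}
If $\mu=1$ and $\lambda=q^{-s}$ with $s\geq1$, then $\res$ has rank
$s+1$.
\end{prop}
\begin{pf}
Here $\Gamma=\{(0,j,s-j):0\leq j\leq s\}$, so $H_2^\s(\Q)$ is
concentrated in the $s+1$ weights $(0,2j-s)$. In each of them
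$H_2^\s(\T)$ is one-dimensional, and we must show that $\res$ is nonzero
there. The automorphism of $\Q$ exchanging $b$ and $c$ preserves $\A$,
commutes with $\s$, and interchanges the weights $(0,\pm s)$. So we may
assume $j\geq1$.

For an element $m$ of any bimodule, put $\eta(m)=(m,a,b)-q(m,b,a)$. Since
$ab=qba$ and $\mu=1$,
\begin{equation}\label{eta}
 \partial\eta(m)=(ma-q\lambda\,am,\,b)+(bm-q\,mb,\,a).
\end{equation}
Let $f=b^{j-1}c^{s-j}$. For $m=a^{-1}f\in\Q$ we have
$ma=q^{1-s}f=q\lambda\,am$ and $bm=q\,mb$. Hence $\eta(a^{-1}f)$ is a
cycle, of weight $(0,2j-s)$. Its image in the complex of $\T$ lifts
through $\pi$ to $\eta(1\otimes f)$. The element
$1\otimes f\in U\otimes V$ is killed by $a$ on both sides, so (\ref{eta})
gives
$$
 \partial\eta(1\otimes f)=(b\otimes f-q\,1\otimes bf,\,a)
 =(\varphi(1\otimes f),\,a).
$$
With $\delta$ as in (\ref{delta}), this says that
$\delta\,\res[\eta(a^{-1}f)]=z(f)$. This class is nonzero, because $f$ is
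a unit in $L_0$.
\end{pf}

\subsection{\sc computation of $HH_n^\s(\A)$}\label{sec:end}

We now prove Theorem~\ref{main}. By Propositions~\ref{HQ} and~\ref{HT},
the long exact sequence of (\ref{ses}) gives $H_n^\s(\A)=0$ for $n>3$, an
isomorphism $H_3^\s(\A)\cong H_3^\s(\Q)$, and an exact sequence
\begin{equation}\label{les}
\begin{split}
 0\to H_2^\s(\A)\to H_2^\s(\Q)\xrightarrow{\ \res\ }H_2^\s(\T)
 &\to H_1^\s(\A)\to H_1^\s(\Q)\\
 \to H_1^\s(\T)&\to H_0^\s(\A)\to H_0^\s(\Q)\to0.
\end{split}
\end{equation}
All these maps preserve weights.

First we compare $H_\ast^\s(\A)$ with $HH_\ast^\s(\A)$. The operator
$\s^{\otimes(n+1)}$ is multiplication by $\lambda^i\mu^w$ on chains of
weight $(i,w)$. So $HH_\ast^\s(\A)$ is the part of $H_\ast^\s(\A)$ in the
weights with $\lambda^i\mu^w=1$. Only such weights occur in
$H_\ast^\s(\T)$, by Proposition~\ref{HT}. The same holds for
$H_\ast^\s(\Q)$, since (\ref{Gamma}) implies
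$\lambda^i\mu^{j-l}=q^{-i(j+l)}q^{ij}q^{il}=1$. By exactness it holds for
$H_\ast^\s(\A)$, and hence
$$
 HH_\ast^\s(\A)\cong H_\ast^\s(\A).
$$
There are two cases.

\medskip\noindent
{\bf Case 1:} $\mu\neq1$. Then $H_\ast^\s(\A)\cong H_\ast^\s(\Q)$, and we
only have to list $\Gamma$.
\begin{itemize}
\item If $\lambda=1$, then $\Gamma=\{(i,0,0):i\in\bZ\}$, and the
 dimensions are $\infty,\infty,0,0$.
\item If $\lambda=q^{-(N+1)}$ and $\mu=q^h$ with $h\in\bZ\setminus\{0\}$,
 then $\Gamma$ consists of $(h,N+1,0)$ and $(-h,0,N+1)$, because $j,l>0$
 would force $q^{2h}=1$. The Poincar\'e polynomial is $2(1+t)^2$, and the
 dimensions are $2,4,2,0$.
\item Otherwise $\Gamma$ is empty and the homology vanishes.
\end{itemize}

\noindent
{\bf Case 2:} $\mu=1$. If $\lambda\neq1$, then $\Gamma$ is finite, so
$H_\ast^\s(\Q)$ is finite-dimensional. Since $H_1^\s(\T)$ and
$H_2^\s(\T)$ are infinite-dimensional, (\ref{les}) shows that so are
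$H_0^\s(\A)$ and $H_1^\s(\A)$. The same is true for $\lambda=1$: then
$H_2^\s(\Q)=0$, so $H_2^\s(\T)$ embeds in $H_1^\s(\A)$, while
$H_0^\s(\A)$ maps onto the infinite-dimensional space $H_0^\s(\Q)$.

In degrees $2$ and $3$, both $H_n^\s(\Q)$ and $H_n^\s(\A)$ vanish unless
$\lambda=q^{-s}$ with $s\geq1$. For such $\lambda$ the Poincar\'e
polynomial of $H_\ast^\s(\Q)$ is
$$
 2(1+t)^2+(s-1)(1+t)^3 .
$$
Hence $\dim H_3^\s(\A)=s-1$, and by (\ref{les}) and
Proposition~\ref{rank}
$$
 \dim H_2^\s(\A)=2+3(s-1)-(s+1)=2(s-1).
$$
Both are zero for $s=1$, and $s=N+2$ gives the first row of the table.
This completes the proof of Theorem~\ref{main}.\hfill$\Box$

\section{Conclusions}

The sequence (\ref{ses}) shows where each entry of Theorem~\ref{main}
comes from. For $\mu\neq1$, and in degree three for every $\mu$, the
twisted Hochschild homology of quantum $SL(2)$ is that of the skew
Laurent ring $\Q$. In particular, the dimension drop disappears exactly
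when some monomial $b^jc^l$ with $j,l\geq1$ satisfies (\ref{Gamma}). The
first such monomial is $bc$, and it corresponds to the modular
automorphism $\lambda=q^{-2}$, $\mu=1$. The locus $a=0$, represented by
$\T$, contributes only for $\mu=1$. It then cuts down the second homology
and supplies infinitely many classes in degrees $0$ and $1$.

We have not discussed explicit bases of $HH_\ast^\s(\A)$, or twisted
cyclic homology. For these the reader should consult \cite{hk1,hk2}.

\end{document}
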